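\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Pa}{\mathbb P}
\newcommand{\Ea}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}[section]
\theoremstyle{definition}
\newtheorem{claim}{Claim}[thm]
\newtheorem{exmp}{Example}[section]
\newtheorem*{property}{Property}
\numberwithin{equation}{section}

\begin{document}
\title{Limit Laws for Random Walks in Dirichlet Random Environments on $\Z$ with Bounded Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the annealed limit law of the random walk in an i.i.d.\ Dirichlet environment on $\Z$ with bounded jumps, for every choice of the weights. Slonim showed that a right-transient walk is ballistic exactly when $\kappa=\min(\kappa_0,\kappa_1)>1$, where $\kappa_0$ measures finite traps and $\kappa_1$ measures backtracking. We prove that the Green function and the regeneration time have tails asymptotic to constant multiples of $t^{-\kappa}(\log t)^m$. The integer $m$ is explicit: it is determined by the longest nested family of optimal traps and by whether $\kappa_0=\kappa_1$. Stable and Gaussian limit laws follow, with logarithmic corrections that do not occur in the nearest-neighbor model. In the recurrent case we prove Sinai's limit law.

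\medskip\noindent{\it MSC 2020:} 60K37, 60F05, 60J10\\
{\it Keywords:} random walk, random environment, Dirichlet environments, bounded jumps, stable laws
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a random walk on $\Z$ with bounded jumps whose transition probabilities at the different sites are i.i.d.\ Dirichlet vectors. We determine the scale and the limiting distribution of its position for all values of the parameters.

For nearest-neighbor random walks in random environments (RWRE) on $\Z$, Solomon \cite{So} found the criteria for transience and for positive speed. Kesten, Kozlov and Spitzer \cite{KKS} then showed that the fluctuations of a transient walk are described by stable laws. The recurrent walk lives on the scale $(\log n)^2$, by Sinai's theorem \cite{Si}, and its limit law was identified by Kesten \cite{Ke86} and Golosov \cite{Go}.

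These theorems have been extended to bounded jumps, and to strips, under uniform ellipticity conditions. The recurrent case is due to Bolthausen and Goldsheid \cite{BG}, who also remark that their argument can be adapted to a weaker condition. Central limit theorems are in \cite{Gol,Ro}, and the stable regime was settled by Dolgopyat and Goldsheid \cite{DG}. In \cite{DG} the stable index is defined through moment Lyapunov exponents of random matrices, and the ellipticity assumption rules out traps of bounded size.

Dirichlet environments do contain such traps. Tournier \cite{To09} determined which moments of the exit time from a finite set are finite. On $\Z^d$ with $d\ge3$, the strongest traps are pairs of neighbors, and Poudevigne \cite{Po} proved limit theorems in the sub-ballistic regime. On $\Z$ with bounded jumps, finite traps of complicated shapes compete with backtracking over long distances. Slonim \cite{Sl} attached an exponent to each mechanism, $\kappa_0$ and $\kappa_1$. He proved that the Green function has a finite $s$th moment if and only if $s<\min(\kappa_0,\kappa_1)$, and deduced that the walk is ballistic if and only if this minimum exceeds $1$. We know of no earlier limit law for this model outside the nearest-neighbor case.

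We sharpen Slonim's moment criterion to exact tail asymptotics and derive the limit laws from them. The exponent $\min(\kappa_0,\kappa_1)$ turns out not to determine the scale of the walk. One optimal trap may sit inside another, and when $\kappa_0=\kappa_1$ an optimal trap may also sit in a region from which the walk backtracks often. A long delay can be divided among these nested mechanisms in many ways, all equally costly, and each additional mechanism contributes a factor $\log t$ to the tail. A related interaction of two trapping mechanisms occurs for biased random conductances \cite{BS}.

The proof for the transient case uses no products of random matrices. Time reversal lets us write the environment on a half-line in terms of a reversed environment and one independent beta variable, which accounts for $\kappa_1$. Finite traps are read off from the level sets of the flow of the walk. These two facts give bounds of the correct order. They also express the Laplace transform of an occupation time as an average of finite-dimensional integrals of polynomials with nonnegative coefficients. Such integrals are always asymptotic to a power times a power of the logarithm, and this turns the bounds into asymptotics.

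\subsection{Model}

Fix integers $L,R\ge1$ and weights $\alpha_{-L},\dots,\alpha_R\ge0$ with $\alpha_{-L},\alpha_R>0$. We assume that the set $\mathcal J=\{i:\alpha_i>0\}$ has greatest common divisor $1$, and we put $\Delta=|\mathcal J|$ and $\alpha_*=\min_{i\in\mathcal J}\alpha_i$. The weighted directed graph $\G$ has vertex set $\Z$ and an edge $e=(x,x+i)$ of weight $\alpha_e=\alpha_i$ for each $x\in\Z$ and $i\in\mathcal J$.

Under $P$, the vectors $(\omega(x,x+i))_{i\in\mathcal J}$, $x\in\Z$, are independent and Dirichlet with parameters $(\alpha_i)_{i\in\mathcal J}$. The quenched law $P_\omega^x$ is that of the Markov chain $(X_n)$ with transition probabilities $\omega$ started at $x$. The annealed law is $\Pa^x=E[P^x_\omega(\cdot)]$. Intervals of sites are intervals of integers, and $\omega^A$ is the environment at the sites of $A$.

We write $H_A$ for the hitting time of $A$, $\tilde H_A$ for the first positive hitting time, and $N_A$ for the total time spent in $A$. The Green function at $x$ is
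\[
G(x)=E_\omega^x[N_x]=1/P_\omega^x(\tilde H_x=\infty).
\]
The Green function of the walk killed on leaving $(-\infty,M)$ is $G_{<M}(x,y)$, and $G_{<M}(x)=G_{<M}(x,x)$. We define $G_{>0}$ in the same way.

A \emph{trap} is a finite nonempty set $S\subset\Z$ in which any two points, distinct or not, are joined by a directed path of positive length inside $S$. Let $\beta_S$ be the total weight of the edges leaving $S$. Following \cite{Sl}, set
\[
d^+=\sum_{i>0}i\alpha_i,\qquad d^-=\sum_{i<0}|i|\alpha_i,\qquad \kappa_1=d^+-d^-,\qquad \kappa_0=\inf_{S\text{ a trap}}\beta_S .
\]

\subsection{Results}

By \cite[Theorem 1.1]{Sl}, whose transient part comes from \cite{To15}, the walk is recurrent if $\kappa_1=0$ and tends to $+\infty$ almost surely if $\kappa_1>0$. The case $\kappa_1<0$ is the mirror image of the latter. We begin with the recurrent case.

\begin{thm}\label{thm:sinai}
If $\kappa_1=0$, there is a $\sigma>0$ such that, under $\Pa^0$, $\sigma^2X_n/(\log n)^2$ converges in distribution to the Kesten--Golosov law.
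\end{thm}

Now let $\kappa_1>0$ and $\kappa=\min(\kappa_0,\kappa_1)$. If $\kappa_0\le\kappa_1$, let $\ell$ be the greatest length of a chain of traps
\[
S_1\subsetneq S_2\subsetneq\dots\subsetneq S_\ell\qquad\text{with}\qquad\beta_{S_1}=\dots=\beta_{S_\ell}=\kappa_0 .
\]
Lemma \ref{lem:large} shows that $1\le \ell<\infty$ and that $\ell$ can be found by a finite search. Define
\[
m=\begin{cases}0&\text{if }\kappa_1<\kappa_0,\\ \ell-1&\text{if }\kappa_0<\kappa_1,\\ \ell&\text{if }\kappa_0=\kappa_1,\end{cases}
\qquad\qquad \phi(t)=t^{-\kappa}\log^m(\ee+t).
\]
The regeneration times $\tau_1<\tau_2<\cdots$ are the times $n\ge1$ such that $X_j<X_n$ for all $j<n$ and $X_j\ge X_n$ for all $j>n$. Our main theorem is the following.

\begin{thm}\label{thm:tail}
Assume $\kappa_1>0$. There are constants $C_G,C_\tau\in(0,\infty)$ such that, as $t\to\infty$,
\[
P(G(0)>t)\sim C_G\,t^{-\kappa}(\log t)^m,\qquad\quad \Pa^0(\tau_2-\tau_1>t)\sim C_\tau\,t^{-\kappa}(\log t)^m .
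\]
\end{thm}

This contains the moment criterion and the ballisticity criterion of \cite[Theorems 1.6 and 1.7]{Sl}, neither of which is used in the proof. It also gives the limit law in every transient regime. Let $\mathcal S_\kappa$ be a stable variable with L\'evy measure $x^{-1-\kappa}dx$ on $(0,\infty)$ and no Gaussian part. We take it strictly stable if $\kappa\ne1$, and fix any location if $\kappa=1$. Let $\mathcal Z$ be standard normal, and let $v=\lim X_n/n$.

\begin{thm}\label{thm:limit}
Assume $\kappa_1>0$. The following hold under $\Pa^0$, with constants $c,c'>0$ that depend on the weights.
\begin{enumerate}[(a)]
\item If $\kappa<1$, then $\dfrac{X_n}{n^\kappa(\log n)^{-m}}\Rightarrow c\,\mathcal S_\kappa^{-\kappa}$.
\item If $\kappa=1$, then $\dfrac{X_n-\delta_n}{n(\log n)^{-m-2}}\Rightarrow-c\,\mathcal S_1$ for a sequence $\delta_n\sim\dfrac{c'n}{(\log n)^{m+1}}$.
\item If $1<\kappa<2$, then $\dfrac{X_n-vn}{(n(\log n)^m)^{1/\kappa}}\Rightarrow-c\,\mathcal S_\kappa$.
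\item If $\kappa=2$, then $\dfrac{X_n-vn}{(n(\log n)^{m+1})^{1/2}}\Rightarrow c\,\mathcal Z$.
\item If $\kappa>2$, then $\dfrac{X_n-vn}{\sqrt n}\Rightarrow c\,\mathcal Z$.
\end{enumerate}
\end{thm}

If $L=R=1$, then $\kappa_1<\kappa_0$ and we recover the normalizations of \cite{KKS}. Appendix \ref{app:m} gives three walks with $\kappa=1$ for which $X_n$ is of order $n/\log n$, $n/(\log n)^2$ and $n/(\log n)^3$, respectively.

Our proofs do not give closed formulas for the multiplicative constants, such as those found for beta environments in \cite{ESZ}. We also leave open a combinatorial question.

\begin{quest}
Does every nonnegative integer occur as the value of $m$ for some weights?
\end{quest}

\section{Background on Dirichlet Environments}

Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on the weights and on auxiliary parameters that have been fixed, but not on $t$ or on the environment.

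\begin{property}[Small values]
For $s_i>0$, and for $x_i\ge0$ with $\min_{i\in\mathcal J} x_i=0$,
\begin{align}
P\big(\omega(0,i)\le s_i\text{ for all }i\in\mathcal J\big)&\le C\prod_i s_i^{\alpha_i},\label{eq:up}\\
P\big(\ee^{-x_i}/(2\Delta)\le\omega(0,i)\le \ee^{-x_i}\text{ for all }i\in\mathcal J\big)&\ge c\prod_i \ee^{-\alpha_ix_i}.\label{eq:low}
\end{align}
Moreover, $E\prod_i\omega(0,i)^{-s_i}<\infty$ whenever $s_i<\alpha_i$ for all $i\in\mathcal J$.
\end{property}

For \eqref{eq:up}, some coordinate is at least $1/\Delta$, and one integrates the density over the others. For \eqref{eq:low}, choose a coordinate with $x_i=0$ and confine each of the others to $[\ee^{-x_i}/(2\Delta),\ee^{-x_i}/\Delta]$.

\begin{lem}[Time reversal \cite{Sa,ST}]\label{lem:rev}
Consider a finite, strongly connected, weighted directed graph in which the incoming and outgoing weights agree at each vertex. Let $\check\omega$ be a Dirichlet environment on the reversed graph, with invariant measure $\pi$. Then $\omega(x,y)=\pi(y)\check\omega(y,x)/\pi(x)$ is a Dirichlet environment on the original graph.
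\end{lem}

Loops and parallel edges are allowed, as one sees by subdividing edges.

We will use the \emph{tree formulas} \cite[Chapter 6, \S3]{FW}. The weight of a directed forest is the product of the transition probabilities of its edges. For a finite irreducible chain, the invariant measure at $x$ is proportional to the total weight of the spanning trees directed to $x$. For a finite chain that is almost surely absorbed at a state $\dagger$, the Green function at $(x,y)$ is a quotient. Its denominator is the total weight of the spanning trees directed to $\dagger$. Its numerator is the total weight of the spanning forests directed to $\{y,\dagger\}$ in which $x$ leads to $y$.

Let $b=L+R$, and call an interval of $b$ sites a \emph{block}. The walk cannot jump over a block. Blocks, and hence longer intervals, are strongly connected. Indeed, the jumps $R$ and $-L$ act on a block as a rotation, whose cycles are the residue classes modulo $\gcd(L,R)$. For every $i\in\mathcal J$, each class contains the tail of an edge of length $i$ inside the block, because $|i|+\gcd(L,R)\le b$. These edges link the classes. For a block $B$, put
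\[
f(B)=\prod_{x\in B}\min_{i\in\mathcal J}\omega(x,x+i).
\]
From any site of $B$, the walk reaches any other site of $B$ along a simple path in $B$ with probability at least $f(B)$. Hence, if $U$ is superharmonic on $B$, and nonnegative on $B$ and its neighbors, then
\begin{equation}\label{eq:harnack}
\min_BU\ge f(B)\max_BU .
\end{equation}
We have $E f(B)^{-s}<\infty$ for $s<\alpha_*$. It follows that for disjoint blocks $B_1,\dots,B_q$,
\begin{equation}\label{eq:best}
E\Big[\big(\min_{j\le q}1/f(B_j)\big)^s\Big]<\infty\qquad\text{for }s<q\alpha_* .
\end{equation}
The device of using the best of many blocks is taken from \cite{Sl}.

\begin{lem}\label{lem:mix}
Let $B_0,\dots,B_k$ be disjoint blocks listed from left to right, and let $A$ be a set, possibly empty, to the right of $B_k$. For $x$ to the right of $B_k$, the laws $P_\omega^x(X_{H_{B_0}}\in\cdot\mid H_{B_0}<H_A)$, where defined, are within $\prod_{j=1}^k(1-f(B_j)^2)$ of each other in total variation.
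\end{lem}

\begin{proof}
Let $h(x)=P_\omega^x(H_{B_0}<H_A)$. Let $U(x)$ be the conditional probability that $X_{H_{B_0}}$ lies in a given set, and let $l_j$ and $r_j$ be the minimum and maximum of $U$ on $B_j$. By the strong Markov property, $l_j\le U\le r_j$ to the right of $B_j$. So \eqref{eq:harnack} applies on $B_{j+1}$ both to $h$ and to $h\cdot(U-l_j)$. This gives $l_{j+1}-l_j\ge f(B_{j+1})^2(r_{j+1}-l_j)$, and therefore $r_{j+1}-l_{j+1}\le(1-f(B_{j+1})^2)(r_j-l_j)$.
\end{proof}

The mirror statement also holds. The proof remains valid if the chain is modified to the right of $B_k$, as long as it still cannot jump over the blocks.

\section{The Recurrent Case}

In this section $\kappa_1=0$. Let $\pi$ be the invariant measure of $\omega$ with $\pi(0)=1$, and set
\[
V=-\log\pi,\qquad \xi_x=V(x+1)-V(x),\qquad F_x=-\log f([x,x+b)).
\]
The sequence $(\xi_x)$ is stationary and ergodic. By recurrence, the capacity $\capa(x,y)=\pi(x)P^x_\omega(H_y<\tilde H_x)$ is symmetric in $x$ and $y$, and so $|\xi_x|\le F_x$.

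For the walk watched on a set of three points, the commute time between two of them is the total mass divided by their capacity \cite[Corollary 2.8]{AF}. Thus $1/\capa$ satisfies the triangle inequality, and
\begin{equation}\label{eq:cap}
\frac1{\capa(x,y)}\le\sum_{z=x}^{y-1}\ee^{V(z)+F_z},\qquad x<y .
\end{equation}

\begin{lem}\label{lem:fclt}
The process $V(\lfloor ns\rfloor)/\sqrt n$, $s\in\mathbb R$, converges in law to a two-sided Brownian motion with variance $\sigma^2>0$.
\end{lem}

\begin{proof}
Suppose $E\xi_0<0$. By the ergodic theorem and \eqref{eq:cap}, $\capa(0,y)$ is bounded below as $y\to\infty$, which contradicts recurrence. The case $E\xi_0>0$ is excluded in the same way, so $E\xi_0=0$.

\begin{claim}\label{cl:local}
For $n\ge2b$ there is a function $\Theta_n$ of $\omega^{[-n,n]}$, with $\|\Theta_n\|_2\le C\ee^{-cn}$, such that $|\xi_0(\omega)-\xi_0(\omega')|\le\Theta_n$ for any two recurrent environments that agree on $[-n,n]$.
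\end{claim}

Let $B=[0,b)$, and let $z$ be a neighbor of $B$ on its right. Paths from $z$ to $B$ that stay in $(-\infty,n]$ have the same probability in $\omega$ and $\omega'$. Decompose the other paths at their last entrance into $(-\infty,n]$ before $H_B$. Their contribution to the hitting distribution of $B$ is a mixture of the laws $P^x_\omega(X_{H_B}\in\cdot\mid H_B<H_{>n})$ with $x\in(n-L,n]$, and its total mass is the same in both environments. The left side of $B$ is treated symmetrically.

By Lemma \ref{lem:mix}, the transition matrices of the two walks watched on $B$ therefore differ by at most $D_n$, a sum of two products of factors $1-f(B_j)^2$ over disjoint blocks in $[-n,n]$. We have $ED_n\le C\ee^{-cn}$. The tree sums of these two chains are at least $f(B)$ and are Lipschitz in the transition matrix. We may thus take $\Theta_n=\min(2F_0,C\ee^{F_0}D_n)$. For $0<s\le1$ this is at most $C\ee^{2sF_0}D_n^s$, and the claim follows from the Cauchy--Schwarz inequality with $s$ small.

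For a centered function of an i.i.d.\ sequence, summability of the $L^2$ errors of local approximation implies that $\sigma^2=\lim\operatorname{Var}V(n)/n$ exists, and that the invariance principle holds if $\sigma>0$ \cite[Theorem 21.1]{Bi}. It remains to prove the following.

\begin{claim}
$\sigma>0$.
\end{claim}

Let $J=[0,k)$ and $\Phi=\sum_xE[\xi_x\mid\omega^J]$. By Claim \ref{cl:local}, the terms with $\operatorname{dist}(x,J)>2b$ decay exponentially in this distance, uniformly in $\omega^J$. Cut $[0,n)$ into translates $J_i$ of $J$. The variables $E[V(n)\mid\omega^{J_i}]$ are independent, and their variances add up to at most $\operatorname{Var}V(n)$. Hence $\sigma^2\ge E[\Phi^2]/k$.

Choose $\delta>0$ so that, with positive probability, a site has all its transition probabilities and its mean jump at least $\delta$. Choose $\theta>0$ so that $\ee^{-\theta x}$ is superharmonic at such sites. Suppose that every site of $J$ is of this kind, and let $y=k-1$ and $B=[k-b,k)$. The walk from $0$ can jump to $R$, reach $B$ before $(-\infty,0]$, and move to $y$ within $B$. So $P^0_\omega(H_y<\tilde H_0)\ge\delta(1-\ee^{-\theta})\delta^b$.

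The walk from $y$ makes a bounded expected number of visits to $B$ before returning to $y$. After each of them, it hits $0$ before revisiting $B$ with probability at most $C\ee^{-\theta k}$. So $P^y_\omega(H_0<\tilde H_y)\le C\ee^{-\theta k}$. The symmetry of $\capa$ now gives $V(y)-V(0)\le C-\theta k$. The terms of $\Phi$ with $x\notin[0,y)$ add up to at most $C$. Thus $\Phi\le C-\theta k$ with positive probability, where $C$ does not depend on $k$. Taking $k$ large proves the claim.
\end{proof}

We recall the description of the limit law; see \cite{NP} and \cite[Section 2.5]{Ze}. Let $w$ be a two-sided Brownian motion. A point is a \emph{$1$-maximum} if it maximizes $w$ on an interval at both ends of which $w$ is lower by at least $1$, and $1$-minima are defined symmetrically. Let $s_-<0<s_+$ be the consecutive $1$-maxima around $0$, and let $s_0$ be the $1$-minimum between them. Almost surely:
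\begin{itemize}
\item $s_0\neq0$, and $s_0$ is the unique minimizer of $w$ on $[s_-,s_+]$;
\item $s_-$ and $s_+$ are the unique maximizers on $[s_-,s_0]$ and $[s_0,s_+]$, and $w(s_\pm)>w(s_0)+1$;
\item the largest rise of $w$ on $[s_-,s_0]$ and its largest fall on $[s_0,s_+]$ are less than $1$.
\end{itemize}
For variance $1$, the law of $s_0$ is the Kesten--Golosov law. For variance $\sigma^2$, it is the law of $\sigma^2s_0$.

\begin{proof}[Proof of Theorem \ref{thm:sinai}]
We follow Golosov's valley argument, with \eqref{eq:cap} replacing the nearest-neighbor formulas. By Lemma \ref{lem:fclt} and Skorokhod's representation, we may assume that $V(\lfloor s\log^2n\rfloor)/\log n\to w(s)$ locally uniformly, and that $\max_{|x|\le\log^3n}F_x=o(\log n)$. Let $x_-,x_0,x_+$ be the integer parts of $s_-\log^2n$, $s_0\log^2n$, $s_+\log^2n$. By symmetry assume $s_0>0$, and put $H=H_{\ge x_0}$.

Decompose the walk into excursions from $0$. An excursion makes on average $\pi(y)$ visits to $y$. By \eqref{eq:cap},
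\[
P_\omega^0(H_{\le x_-}<H)\le\frac{\pi((x_--b,x_-])}{\capa(0,x_0)}\le n^{-w(s_-)+\max_{[0,s_0]}w+o(1)}\to0 .
\]
By \eqref{eq:cap} and the bound on the largest rise,
\[
E_\omega^0[H\wedge H_{\le x_-}]\le\sum_{x_-<y<x_0}\frac{\pi(y)}{\capa(y,x_0)}=o(n).
\]
So $H\le n$ with probability tending to $1$.

From $x=X_H\in[x_0,x_0+R)$, invariance of $\pi$ gives $P_\omega^x(X_j=y)\le\pi(y)/\pi(x)$ for all $j$ and $y$. The probability of leaving $(x_-,x_+)$ within $n$ further steps is therefore at most $n^{1+w(s_0)-\min w(s_\pm)+o(1)}\to0$. For fixed $\eta>0$, the sum of $\pi(y)/\pi(x)$ over those $y\in(x_-,x_+)$ with $|y-x_0|>\eta\log^2n$ also tends to $0$. Hence $X_n/\log^2n\to s_0$ in probability.
\end{proof}

\section{Time Reversal and Regeneration}

From now on $\kappa_1>0$.

\subsection{The environment on a half-line}

Let $\check\omega$, $u$ and $\eps$ be independent, with the following laws.
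\begin{itemize}
\item $\check\omega$ is a Dirichlet environment on the reversal of $\G$. It is distributed as the mirror image of $\omega$, so its walk is transient to the left.
\item $u=(u(x,z))$ is a Dirichlet vector indexed by the edges $(x,z)$ of $\G$ with $z\le0<x$, with their weights as parameters. We put $u(x)=\sum_zu(x,z)$.
\item $\eps$ is a beta variable with parameters $(\kappa_1,d^-)$.
\end{itemize}
Let $\check G(x,y)$ be the Green function of $\check\omega$ killed on $(-\infty,0]$. For $y\ge1$ define
\[
g(y)=\sum_xu(x)\check G(x,y),\qquad g_\infty(y)=\lim_{x\to\infty}\check G(x,y),\qquad \pi=(1-\eps)g+\eps g_\infty .
\]
The limit exists by Lemma \ref{lem:mix}. Both $g$ and $g_\infty$ are positive, since intervals of length at least $b$ are strongly connected. The next lemma extends Tournier's identification \cite[Theorem 2]{To15} of an escape probability as a beta variable to a description of the entire environment.

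\begin{lem}\label{lem:half}
The formulas
\[
\omega(x,y)=\frac{\pi(y)\check\omega(y,x)}{\pi(x)}\quad(x,y\ge1),\qquad\quad\omega(x,z)=\frac{(1-\eps)u(x,z)}{\pi(x)}\quad(z\le0<x)
\]
define an environment on $[1,\infty)$ with the same law as $\omega^{[1,\infty)}$ under $P$.
\end{lem}

\begin{proof}
For $n\ge b$, collapse $(-\infty,0]$ to a vertex $o$ and $(n,\infty)$ to a vertex $\partial$. Discard the edges inside these two sets, keep parallel edges distinct, and add an edge of weight $\kappa_1$ from $\partial$ to $o$. The resulting graph satisfies the hypothesis of Lemma \ref{lem:rev}.

We obtain a Dirichlet environment on its reversal by using $\check\omega$ on $[1,n]$, an independent vector at $\partial$, and the vector $((1-\eps)u,\eps)$ at $o$. Here $\eps$ is the probability of the edge from $o$ to $\partial$. Let $\check G_n$ be the Green function of this environment killed at $o$. The invariant measure with $\pi_n(o)=1$ is
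\[
\pi_n(y)=(1-\eps)\sum_xu(x)\check G_n(x,y)+\eps\,\check G_n(\partial,y).
\]
By Lemma \ref{lem:rev}, it is enough to show that $\pi_n(y)\to\pi(y)$ almost surely.

A fixed path from $y$ to $o$ shows that $\check G_n(y,y)$ is bounded in $n$. Transience to the left then gives $\check G_n(x,y)\to\check G(x,y)$ for fixed $x$. Finally, by Lemma \ref{lem:mix}, $\limsup_n|\check G_n(\partial,y)-\check G_n(x,y)|$ tends to $0$ as $x\to\infty$.
\end{proof}

We always construct $\omega$ in this way, with an independent $\omega^{(-\infty,0]}$. Let $h(y)=P_\omega^y(H_{\le0}=\infty)$. Reversing paths gives
\begin{equation}\label{eq:dual}
G_{>0}(x,y)=\frac{\pi(y)\check G(y,x)}{\pi(x)},\qquad\quad h(y)=\frac{\eps g_\infty(y)}{\pi(y)} .
\end{equation}
For the second identity, note that $1-h(y)=\sum_x\sum_{z\le0}G_{>0}(y,x)\omega(x,z)=(1-\eps)g(y)/\pi(y)$.

Let $h^*=\max_{[1,R]}h$. Since $h\le\eps g_\infty/((1-\eps)g)$ and $\eps$ is independent of $(g,g_\infty)$,
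\begin{equation}\label{eq:hlow}
P(h^*\le s)\ge cs^{\kappa_1},\qquad 0<s\le1 .
\end{equation}
The reversed walk is killed almost surely, so both $g_\infty$ and $\pi$ sum to $1$ against the function $x\mapsto\sum_{z\le0}\check\omega(x,z)$ on $[1,R]$. Hence $g_\infty(x)\ge\pi(x)$ for some $x\in[1,R]$, and $h^*\ge\eps$. The walk must visit $[1,b]$ before it can reach $(-\infty,0]$, so \eqref{eq:harnack} yields
\begin{equation}\label{eq:hmin}
\inf_{y\ge1}h(y)\ge f([1,b])\,\eps .
\end{equation}

\begin{lem}\label{lem:back}
For all $n\geq0$, $\Pa^0(H_{\le-n}<\infty)\le C\ee^{-cn}$.
\end{lem}

\begin{proof}
We compare with a nearest-neighbor walk, as in Sznitman's effective criterion \cite{Sz}. For $a>b$, let
\[
B_k=(ka,ka+b],\qquad p_k=\max_{x\in B_k}P^x_\omega(H_{B_{k-1}}<H_{B_{k+1}}),\qquad\rho_k=\frac{p_k}{1-p_k}.
\]
By transience, $p_1\to0$ in probability as $a\to\infty$. By \eqref{eq:hmin}, $1/(1-p_1)$ has a positive moment that is bounded uniformly in $a$. We may therefore fix $a$ and $s\in(0,1)$ with $E\rho_1^{2s}<1$.

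Let $U(k)=\sum_{j\ge k}\rho_1\cdots\rho_j$. The $\rho_k$ with even indices are independent, and so are those with odd indices. By Cauchy--Schwarz, $EU(k)^s\le\sum_{j\ge k}(E\rho_1^{2s})^{j/2}\le C\ee^{-ck}$.

The function $U$ is decreasing, $U(0)\ge1$, and $p_kU(k-1)+(1-p_k)U(k+1)=U(k)$ for $k\ge1$. Evaluated along the indices of the successive distinct blocks $B_k$ visited, it is thus a supermartingale until $B_0$ is reached. So $P_\omega^x(H_{B_0}<\infty)\le\min(1,U(k))\le U(k)^s$ for $x\in B_k$. Take expectations and use translation invariance.
\end{proof}

\subsection{Slabs and the walk from $-\infty$}

By Lemma \ref{lem:mix}, the limit $\nu_x=\lim_{y\to-\infty}P_\omega^y(X_{H_{>x}}\in\cdot)$ exists. It depends only on $\omega^{(-\infty,x]}$. These entrance laws are consistent, so they define, up to a time shift, a walk from $-\infty$ that enters each $(x,\infty)$ with law $\nu_x$. (A different construction is given in \cite{Sl}.) We denote its quenched law by $\overline P_\omega$ and its annealed law by $\overline\Pa$. The latter is translation invariant.

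Call $x$ a \emph{regeneration site} if the walk enters $[x,\infty)$ at $x$ and never leaves $[x,\infty)$ afterward. If $x<x'$ are consecutive regeneration sites, we call $[x,x')$, together with the piece of path inside it, a \emph{slab}. The duration of a slab is the sum of $N_y$ over its sites. Let $\hat\Pa=\Pa^0(\,\cdot\mid H_{<0}=\infty)$, which makes sense because $h(1)>0$. Under $\Pa^0$ the slabs after time $\tau_1$ are i.i.d., each distributed as the first slab under $\hat\Pa$ \cite{Ke77,SZ}; see also \cite[Appendix A]{Sl}. We write $\tau=\tau_1$ under $\hat\Pa$, and $\mu=\hat\Ea[X_\tau]$.

\begin{lem}\label{lem:slab}
Under both $\Pa^0$ and $\overline\Pa$, the probability that $[1,n]$ contains no regeneration site is at most $C\ee^{-cn}$. In particular, $X_\tau$ has an exponential moment under $\hat\Pa$. Under $\overline\Pa$, each site is a regeneration site with probability $1/\mu$, and given this, the shifted future of the walk has law $\hat\Pa$.
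\end{lem}

\begin{proof}
Let $Y$ be the maximum of the walk before time $H_{<0}$. By Lemma \ref{lem:back}, $\Pa^0(Y\ge n,\,H_{<0}<\infty)\le C\ee^{-cn}$. So $\Ea^0[\ee^{\theta(Y+R)};H_{<0}<\infty]<1$ for small $\theta>0$.

Start a trial at the first site that the walk visits in $[1,\infty)$. A trial fails when the walk goes below its starting site, and the next trial then starts when the walk exceeds its previous maximum. Each trial uses only sites that were unvisited when it began. Hence the trials are independent and identically distributed, and a failed trial moves the starting site by at most a copy of $Y+R$. The first successful trial starts at a regeneration site. Summing a geometric series proves the first assertion.

The environments on $(-\infty,0)$ and $[0,\infty)$ are independent. Therefore
\[
\overline\Pa(0\text{ is a regeneration site, and the future lies in }\cdot\,)=\varrho\,\hat\Pa(\cdot)
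\]
for a constant $\varrho$. Summing over the left endpoint of the slab that contains $0$ gives $\varrho\mu=1$.
\end{proof}

\section{Tail Parameters}

In this section we prove Theorem \ref{thm:tail}. We first show that the tail of $G(0)$ has order $\phi$. We then show that two distant sites of a slab are rarely both visited many times, and we find the exact tail of the time spent in a fixed interval. The tail of $\tau$ is obtained from these. Throughout, we fix $d\in(\kappa_1,d^+)$ and an integer $k>\kappa$, and we put $K=b\lceil d^+/\alpha_*\rceil$.

\subsection{Finite traps: the parameters $\kappa_0$ and $\ell$}

Fix $M>K$. Collapse $(-\infty,-M]$ to a vertex $o$ and $[M,\infty)$ to a vertex $\partial$, discarding the edges inside these sets. A \emph{cluster} is a strongly connected set $S$ in this graph that contains a cycle through $0$ and does not contain $\partial$. Let $\beta_S$ be the weight of the edges that leave $S$ and have their tail in $(-M,M)$. A cluster is \emph{small} if it lies in $[-K,K]$, in which case it is a trap. Otherwise it is \emph{large}. The next lemma is a variant of an argument in \cite[Section 5.1]{Sl}.

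\begin{lem}\label{lem:large}
Every large cluster has $\beta_S\ge d^+$. Consequently, if $\kappa_0\le\kappa_1$, then $\kappa_0$ is attained, and every trap containing $0$ with $\beta_S=\kappa_0$ lies in $[-K,K]$.
\end{lem}

\begin{proof}
A large cluster meets each of the $K/b$ consecutive blocks in $[1,K]$, or each of those in $[-K,-1]$. If it contains none of these blocks entirely, then each of them contains an edge leaving $S$, and $\beta_S\ge\alpha_*K/b\ge d^+$. If it contains one of them, then for each positive $i\in\mathcal J$ it meets every residue class modulo $i$. From the largest site of $S$ in each class, the jump $i$ leaves $S$. So $\beta_S\ge\sum_{i>0}i\alpha_i=d^+$. The last assertion follows because $M$ is arbitrary and $\kappa_1<d^+$.
\end{proof}

Let $C_0$ be the number of edges of the collapsed graph, plus one. We call a sequence of clusters $S_1\subseteq\dots\subseteq S_T$ \emph{admissible} if
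\[
\omega(e)\le \ee C_0\exp\big(-\#\{j:e\text{ leaves }S_j\}\big)\qquad\text{for every edge $e$ with tail in }(-M,M).
\]
By \eqref{eq:up}, a given sequence is admissible with probability at most $C\exp(-\sum_j\beta_{S_j})$. The following lemma takes the place of the successive contractions in \cite{To09}. The sets it produces are analogous to the cycles of \cite[Chapter 6]{FW}.

\begin{lem}\label{lem:level}
Almost surely, if $\ee^T\le G_{<M}(0)/(C_0\Delta)$, there is an admissible sequence of length $T$.
\end{lem}

\begin{proof}
Let $z_e$ be the expected number of crossings of $e$ by the walk from $0$, up to time $H_{\ge M}$. Add an edge from $\partial$ to $0$ carrying flow $1$. Since $H_{\ge M}<\infty$ almost surely, the flow $z$ is conserved at every vertex.

Each edge $e$ with $z_e>0$ lies on a directed cycle whose edges all carry at least $z_e/C_0$. Otherwise, the set reachable from the head of $e$ along such edges would have inflow at least $z_e$ and outflow less than $z_e$.

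For $1\le j\le T$, let $S_j'$ be the strongly connected component of $0$ in the graph of edges with $z_e\ge \ee^j$. Some edge out of $0$ carries at least $G_{<M}(0)/\Delta\ge C_0\ee^j$, so $S_j'$ contains a cycle through $0$. Edges into $\partial$ carry at most $1$, so $\partial\notin S'_j$. Thus the $S_j'$ form a decreasing sequence of clusters.

Suppose that $e=(x,y)$ leaves $S_j'$, with $x\in(-M,M)$. Since $x\in S'_j$, we have $G_{<M}(0,x)\ge \ee^j$. Since $y\notin S_j'$, we have $z_e<C_0\ee^j$. As $z_e=G_{<M}(0,x)\omega(e)$, these two inequalities hold for at most $1+\log(C_0/\omega(e))$ values of $j$. The sequence $S'_T,\dots,S'_1$ is therefore admissible.
\end{proof}

If $\kappa_0\le\kappa_1$, set $\phi_0(t)=t^{-\kappa_0}\log^{\ell-1}(\ee+t)$. Otherwise set $\phi_0(t)=t^{-s}$ for a fixed $s\in(\kappa_1,\min(\kappa_0,d))$. Let $p_0=dd^+/(d^+-d)$.

\begin{lem}\label{lem:killed}
Let $\Lambda\ge1$ be a function of $\omega^{(K,M)}$ with $E\Lambda^{p_0}<\infty$. Then, almost surely,
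\[
P\big(\Lambda G_{<M}(0)>t\mid\omega^{(-\infty,-M]}\big)\le C\phi_0(t),\qquad t\ge1 .
\]
\end{lem}

\begin{proof}
Let $T=\lfloor\log(t/(\ee C_0\Delta))\rfloor$, which we may assume positive. By Lemma \ref{lem:level}, the event implies that $\Lambda\ge \ee^T$, or that for some $0\le j<T$ we have $\Lambda\ge \ee^j$ and there is an admissible sequence of length $T-j$. These conditions involve only $\omega^{(-M,M)}$, and the first has probability at most $C\ee^{-dT}$.

Fix $j$ and a sequence of $T_1$ small clusters followed by $T_2$ large ones. Let $w$ be the sum of $\beta_S$ over the small ones. By Lemma \ref{lem:large}, the sequence is admissible with probability at most $C\ee^{-w-d^+T_2}$. Admissibility of its small part depends only on $\omega^{[-K,K]}$, which is independent of $\Lambda$. So the probability that the sequence is admissible and $\Lambda\ge \ee^j$ is also at most $C\ee^{-w-p_0j}$. The geometric mean of these two bounds, with exponents $d/d^+$ and $1-d/d^+$, is $C\ee^{-w-d(T_2+j)}$.

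There are finitely many clusters, so the number of choices for $j$ and the large part is polynomial in $T_2+j=T-T_1$. If $\kappa_0\le\kappa_1$, the sum of $\ee^{-w}$ over the small parts of length $T_1$ is at most $C(1+T_1)^{\ell-1}\ee^{-\kappa_0T_1}$. Indeed, after $\ee^{-\kappa_0T_1}$ is factored out, the multiplicities of the sets with $\beta_S>\kappa_0$ contribute convergent geometric series, and a chain contains at most $\ell$ other sets. If $\kappa_0>\kappa_1$, we bound the same sum by $C(1+T_1)^C\ee^{-\kappa_0T_1}$. In both cases, summing over $T_1$ gives $C\phi_0(t)$.
\end{proof}

\subsection{Backtracking: the parameter $\kappa_1$}

For an integer $q>p_0/\alpha_*$, let $B_1,\dots,B_q$ be the consecutive blocks that make up $(R,R+qb]$. Put
\[
\Lambda=\min_{j\le q}1/\check f(B_j),\qquad M_0=R+qb+K+1,\qquad \check r(y)=\max_{1\le x\le L}P^x_{\check\omega}(H_y<\infty),
\]
where $\check f$ is $f$ computed in $\check\omega$. The essential feature of the next inequality is that $\eps$ is independent of everything else on its right side.

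\begin{lem}\label{lem:key}
For $y\ge M_0$, almost surely $G(y)\le2\Lambda\check G(y,y)\big(1+\check r(y)/\eps\big)$.
\end{lem}

\begin{proof}
Let $z_1,z_2,\ldots\in[1,R]$ be the sites at which the walk from $y$ successively re-enters $[1,\infty)$. Then $G(y)=G_{>0}(y,y)+E^y_\omega\sum_iG_{>0}(z_i,y)$. Also $E^y_\omega\sum_ih(z_i)\le1$, because at most one re-entry is the last. By \eqref{eq:dual},
\[
G(y)\le G_{>0}(y,y)+\max_{1\le z\le R}\frac{G_{>0}(z,y)}{h(z)}=\check G(y,y)+\frac{\pi(y)}{\eps}\max_{1\le z\le R}\frac{\check G(y,z)}{g_\infty(z)} .
\]
Whether it starts from $y$ or from far to the right, the reversed walk must visit $B_j$ before $z$. Therefore $\check G(y,z)\le\max_{B_j}\check G(\cdot,z)$ and $g_\infty(z)\ge\min_{B_j}\check G(\cdot,z)$. By \eqref{eq:harnack}, the last maximum in the display is at most $\Lambda$. Finally, $g(y)\le\check r(y)\check G(y,y)$ and $g_\infty(y)\le\check G(y,y)$, so $\pi(y)/\eps\le\check G(y,y)(\check r(y)/\eps+1)$.
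\end{proof}

\begin{prop}\label{prop:upper}
For $y\ge M_0$ there is a constant $C$ such that, almost surely,
\[
P\big(G(y)>t\mid\omega^{(-\infty,0]},u,\check\omega^{[2y,\infty)}\big)\le C\phi(t),\qquad t\ge1.
\]
In particular, $P(G(0)>t)\le C\phi(t)$.
\end{prop}

\begin{proof}
We have $G(y)\le4Y/\eps$ with $Y=\Lambda\check G(y,y)$. The reflection $x\mapsto y-x$ turns $\check\omega$ into an environment of law $P$ and $\check G(y,y)$ into $G_{<y}(0)$. It maps the blocks $B_j$ into $(K,y)$. By \eqref{eq:best} and Lemma \ref{lem:killed}, the conditional tail of $Y$ is at most $C\phi_0$. Since $P(\eps<s)\le Cs^{\kappa_1}$, the conditional probability that $Y/\eps>t$ is at most
\[
Ct^{-\kappa_1}\Big(1+\int_1^ts^{\kappa_1-1}\phi_0(s)\,ds\Big)\le C\phi(t).\qedhere
\]
\end{proof}

The number of visits to $y$ is dominated by a geometric variable of mean $G(y)$. So for any starting point, including $-\infty$, and any $t>0$,
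\begin{equation}\label{eq:geom}
P_\omega(N_y>t)\le C\min\big(1,(G(y)/t)^k\big).
\end{equation}
Since $k>\kappa$, Proposition \ref{prop:upper} gives $\overline\Pa(N_0>t)\le C\phi(t)$. We now prove matching lower bounds.

\begin{prop}\label{prop:lower}
For large $t$, both $P(G(0)>t)$ and $\overline\Pa(N_0>t)$ are at least $c\phi(t)$.
\end{prop}

\begin{proof}
If $\kappa_0\le\kappa_1$, take a chain $S_1\subsetneq\dots\subsetneq S_\ell$ as in the definition of $\ell$, with $0\in S_1$. If $\kappa_0>\kappa_1$, use the empty chain and put $\ell=0$. Let $S_0=\{0\}$ and $W=[-K-b,K+b]$. Fix $D>\log(2\Delta)$. For $y\in\{0,D,2D,\dots\}^\ell$, put $|y|=\sum_iy_i$ and $x_e=\sum_{i\ge1}y_i\mathbf 1\{e\text{ leaves }S_i\}$. Let $A_y$ be the event that
\[
\ee^{-x_e}/(2\Delta)\le\omega(e)\le \ee^{-x_e}\qquad\text{for all $e$ with tail in }W .
\]
Every site has an outgoing edge with $x_e=0$, so $P(A_y)\ge c\ee^{-\kappa_0|y|}$ by \eqref{eq:low}.

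The events $A_y$ are disjoint. To see this, let $i$ be the first index at which $y$ and $y'$ differ. Take an edge $e$ that leaves $S_i$ and, if $i<\ell$, ends in $S_{i+1}$. Then $|x_e-x'_e|\ge D$.

Let $h^*_W$ be the translate of $h^*$ for the half-line to the right of $W$. It is independent of $\omega^W$. On $A_y$, apply the tree formula to the walk watched on $W$, with $\dagger$ standing for its final escape. A spanning tree directed to $\dagger$ contains an edge leaving each $S_i$. It also contains an edge into $\dagger$, whose tail is outside $[-K,K]$ and whose probability is at most $h_W^*$. Its weight is thus at most $h_W^*\ee^{-|y|}$.

On the other hand, there is a tree on $W$ directed to $0$ that uses only edges with $x_e=0$. From $S_i\setminus S_{i-1}$ it follows shortest paths in $S_i$ to $S_{i-1}$, and from $W\setminus S_\ell$ it follows shortest paths in $W$ to $S_\ell$. Hence, on $A_y$,
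\[
G(0)\ge c\ee^{|y|}/h_W^*\qquad\text{and}\qquad\overline P_\omega(N_0\ge1)\ge c .
\]
If in addition $G(0)>2t$, then $\overline P_\omega(N_0>t)\ge c$. By \eqref{eq:hlow}, both probabilities in the statement are at least
\[
c\sum_{y:\,|y|\le\log t}\ee^{-\kappa_0|y|}\big(\ee^{|y|}/t\big)^{\kappa_1}\ge c\phi(t).\qedhere
\]
\end{proof}

\subsection{Two distant sites}

\begin{lem}\label{lem:two}
There is an $\eta_0>0$ with the following property. For every $M>K$ there are $C$ and $n_0$ such that
\[
P\big(G_{<M}(0)>t,\ G_{<M}(-n)>t\big)\le Ct^{-\kappa-\eta_0},\qquad n\ge n_0,\ t\ge1 .
\]
\end{lem}

\begin{proof}
If $\kappa_0>\kappa_1$, this follows from Lemma \ref{lem:killed}. Assume then that $\kappa=\kappa_0$, and fix $\gamma>0$ with $d(1-2\gamma)>\kappa$. Let $T=\lfloor\log(t/(C_0\Delta))\rfloor$, and let $A$ be the event that there is an admissible sequence of at least $(1-\gamma)T$ small clusters. It depends only on $\omega^{[-K,K]}$. Union bounds and Lemmas \ref{lem:large} and \ref{lem:level} give, for large $t$,
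\begin{equation}\label{eq:A}
P(A)\le CT^Ct^{-\kappa(1-\gamma)},\qquad P\big(G_{<M}(0)>t,\,A^c\big)\le CT^Ct^{-\kappa-\gamma(d^+-\kappa)} .
\end{equation}

Let $a=-K-q'b$, with $q'$ to be chosen, and let $n>|a|$. Put
\[
U(x)=P_\omega^x(H_{\ge M}<H_{<a}),\qquad Y=\min_{-K\le x<-K+R}U(x).
\]
By the strong Markov property, $G_{<M}(-n)\le G_{<-K}(-n)/Y$.

\begin{claim}
If $q'$ is large enough, then $EY^{-d}<\infty$.
\end{claim}

Let $B$ be one of the $q'$ consecutive blocks in $[a,-K)$. Then $Y\ge\min_BU\ge f(B)\max_BU$. To bound the maximum we average over paths, in the spirit of the flow estimates of \cite{Sa}. Consider a stationary renewal process on $\Z$ whose gaps equal $i>0$ with probability proportional to $\alpha_i$. It is a path that meets $B$, and it uses the edge $(x,x+i)$ with probability $\alpha_i/d^+$. For every realization, $\max_BU$ is at least the product of $\omega(e)$ over the edges of this path with tail in $[a,M)$. Taking logarithms and averaging, we get
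\[
\max_BU\ge\prod_{a\le x<M}\ \prod_{i\in\mathcal J,\,i>0}\omega(x,x+i)^{\alpha_i/d^+}.
\]
The reciprocal of this product has finite moments of all orders below $d^+$. The claim follows from \eqref{eq:best} and H\"older's inequality.

The variable $G_{<-K}(-n)$ is independent of $A$ and is at most $G(-n)$. By Proposition \ref{prop:upper} and \eqref{eq:A},
\[
P\big(A,\,G_{<M}(-n)>t\big)\le P(A)\,C\phi(t^{2\gamma})+P\big(1/Y>t^{1-2\gamma}\big)\le CT^Ct^{-\kappa-\kappa\gamma}+Ct^{-d(1-2\gamma)} .
\]
All the exponents here and in the second part of \eqref{eq:A} exceed $\kappa$ in absolute value, and none depends on $M$.
\end{proof}

\begin{prop}\label{prop:two}
There are $c$, $C$ and $n_0$ such that, for all $n\ge n_0$ and $t>0$,
\[
\overline\Pa\big(N_0>t,\ N_n>t,\ \text{and $0$ and $n$ lie in the same slab}\big)\le C\ee^{-cn}t^{-\kappa}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:slab} we may assume $t\ge1$. We work with the sites $y_1=M_0$ and $y_2=M_0+n$, and write $\check G_i=\check G(y_i,y_i)$. By Lemma \ref{lem:key}, $\min(G(y_1),G(y_2))\le4(Z_1+Z_2)$, where
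\[
Z_1=\Lambda\min(\check G_1/\eps,\check G_2),\qquad Z_2=Z_3/\eps,\qquad Z_3=\Lambda\min\big(\check G_1,\check r(y_2)\check G_2\big).
\]
Choose $\gamma>0$ with $(\kappa+\eta_0)(1-3\gamma)>\kappa$. Then choose $q$ so large that $P(\Lambda>t^\gamma)\le Ct^{-\kappa-1}$. This is legitimate because $\eta_0$ does not depend on $M_0$. We have
\[
P(Z_1>t)\le P(\Lambda>t^\gamma)+P(\eps<t^{-2\gamma})\,P(\check G_2>t^{1-\gamma})+P\big(\min(\check G_1,\check G_2)>t^{1-3\gamma}\big).
\]
Apply the mirror images of Proposition \ref{prop:upper} to the second term and of Lemma \ref{lem:two} to the third. This gives $P(Z_1>t)\le Ct^{-\kappa-\eta}$ for some $\eta>0$, uniformly in $n\ge n_0$.

Since $Z_3\le Z_1$, the variable $Z_3$ has a moment of order greater than $\kappa$ that is bounded in $n$. Also $Z_3\le\Lambda\check r(y_2)\check G_2$, and $E\check r(y_2)\le C\ee^{-cn}$ by Lemma \ref{lem:back}. By H\"older's inequality, $EZ_3^s\le C\ee^{-cn}$ for some small $s>0$. Interpolating between the two moments gives $EZ_3^\kappa\le C\ee^{-cn}$. As $\eps$ is independent of $Z_3$ and $P(\eps<s)\le Cs^\kappa$, we get $P(Z_2>t)\le C\ee^{-cn}t^{-\kappa}$.

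Now use \eqref{eq:geom} at whichever of $y_1,y_2$ has the smaller Green function, and increase $k$ if necessary. Environments with $Z_2\ge Z_1$ contribute at most $C\ee^{-cn}t^{-\kappa}$. The others contribute at most $Ct^{-\kappa-\eta}$, and also at most $C\ee^{-cn}$ by Lemma \ref{lem:slab}. The minimum of these two bounds is at most $C\ee^{-c'n}t^{-\kappa}$.
\end{proof}

\subsection{The time spent in a fixed interval}

We need a known fact about integrals, which we prove in Appendix \ref{app:aux} for completeness.

\begin{lem}\label{lem:mellin}
Let $Q_1,\dots,Q_J$ be nonzero polynomials in $(\zeta_1,\dots,\zeta_n,\lambda)$ with nonnegative coefficients, and let $r_1,\dots,r_J$ be real. Suppose that
\[
\mathcal I(\lambda)=\int_{(0,\infty)^n}\prod_jQ_j(\zeta,\lambda)^{r_j}\,\frac{d\zeta_1}{\zeta_1}\cdots\frac{d\zeta_n}{\zeta_n}
\]
is finite for $0<\lambda\le1$. Then $\mathcal I(\lambda)\sim c\lambda^a\log^r(1/\lambda)$ as $\lambda\to0$, for some $c>0$, some real $a$, and some integer $r\ge0$.
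\end{lem}

Call a function \emph{subtraction-free} if it is zero or a quotient of polynomials with nonnegative coefficients. This class is closed under sums, products and quotients. By the tree formula, if a finite absorbed chain has subtraction-free transition probabilities, including those into the absorbing states, then its Green function and its absorption probabilities are subtraction-free.

\begin{prop}\label{prop:window}
For every finite nonempty interval $I$ there is a $c_I\in(0,\infty)$ such that $\overline\Pa(N_I>t)\sim c_I\phi(t)$. Moreover, $P(G(0)>t)\sim C_G\phi(t)$ for some $C_G\in(0,\infty)$.
\end{prop}

\begin{proof}
Translate $I$ into $[M_0,n/2]$ for some $n$, and let $W=[1,n]$. The walk may start from $-\infty$ or from a site of $I$. Give each visit an independent exponential duration of mean $1$, and let $\tilde N$ be the total duration of the visits to $I$. Put
\[
\Psi(\lambda)=E_\omega\big[(\lambda\tilde N)^k\ee^{-\lambda\tilde N}\big]/k!\,.
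\]
We condition on $\mathcal O=\sigma(\omega^{(-\infty,0]},u,\check\omega^{(n,\infty)})$. The remaining randomness consists of $\eps$ and $\check\omega^W$, which are finitely many independent Dirichlet vectors. Write each of them as $(1,\zeta_1,\dots,\zeta_j)/(1+\sum\zeta_i)$. Their coordinates are then subtraction-free in $\zeta$, and their joint density is a product of real powers of the polynomials $\zeta_i$ and $1+\sum\zeta_i$.

\begin{claim}
Given $\mathcal O$, the function $\Psi$ is subtraction-free in $(\zeta,\lambda)$.
\end{claim}

The reversed walk, watched on $W$ and killed on $(-\infty,0]$, has transition matrix
\[
\check p(x,y)=\check\omega(x,y)+\sum_{z>n}\check\omega(x,z)P^z_{\check\omega}(X_{H_W}=y)
\]
and killing probabilities $\sum_{z\le0}\check\omega(x,z)$. The hitting probabilities in this formula are $\mathcal O$-measurable, and so is the entrance law $\check\nu$ into $W$ from $+\infty$. On $W$ we have
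\begin{equation}\label{eq:pi}
\pi=\big((1-\eps)u+\eps\check\nu\big)(\mathrm{Id}-\check p)^{-1},
\end{equation}
so $\pi$ is subtraction-free. By Lemma \ref{lem:half}, the forward walk watched on $W$ has transition matrix
\[
p(x,y)=\frac{\pi(y)\check p(y,x)+(1-\eps)\sum_{z\le0}u(x,z)P^z_\omega(X_{H_W}=y)}{\pi(x)} .
\]
By \eqref{eq:pi}, its probability of escape from $x$ is $1-\sum_yp(x,y)=\eps\check\nu(x)/\pi(x)$. All of these are subtraction-free, and the initial law is $\mathcal O$-measurable.

Now mark the walk at rate $\lambda$ while it is in $I$. Then $\Psi(\lambda)$ is the probability that it escapes with exactly $k$ marks. This is an absorption probability for a chain on $W\times\{0,\dots,k\}$. At a site of $I$ this chain adds a mark with probability $\lambda/(1+\lambda)$, and otherwise it moves according to $p$. The claim follows.

By Lemma \ref{lem:mellin}, $E[\Psi(\lambda)\mid\mathcal O]$ is almost surely asymptotic to some $c\lambda^a\log^r(1/\lambda)$, where $c,a,r$ may depend on $\mathcal O$. The duration of the visits to $y$ is dominated by an exponential variable of mean $G(y)$, so $\Psi(\lambda)\le C\sum_{y\in I}\min(1,(\lambda G(y))^k)$. By Proposition \ref{prop:upper},
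\[
E[\Psi(\lambda)\mid\mathcal O]\le C\phi(1/\lambda),\qquad 0<\lambda\le1,
\]
with a deterministic $C$. The ratio $E[\Psi(\lambda)\mid\mathcal O]/\phi(1/\lambda)$ therefore converges almost surely as $\lambda\to0$. By bounded convergence, so does $E[\Psi(\lambda)]/\phi(1/\lambda)$.

Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT}, which allows the limit to be zero, now shows that $\Ea[\tilde N^k;\tilde N\le t]/(t^k\phi(t))$ converges. An integration by parts shows that $\Pa(\tilde N>t)/\phi(t)$ converges to a finite limit.

Given $N_I$, the variable $\tilde N$ is a sum of $N_I$ standard exponentials. By exponential concentration, $\Pa(N_I>t)/\phi(t)$ has the same limit. This proves the first assertion, with $c_I>0$ by Proposition \ref{prop:lower}.

For the second, take $I=\{y\}$ and start from $y$. Then $\Pa^y(\tilde N>t)=E[\ee^{-t/G(0)}]$ is the Laplace transform of $1/G(0)$. Karamata's theorem at the origin \cite[Theorem 1.7.1$'$]{BGT} shows that $P(G(0)>t)/\phi(t)$ converges. The limit is positive by Proposition \ref{prop:lower}.
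\end{proof}

\subsection{Using fixed intervals to find the tail of $\tau$}

We identify $C_\tau$ as the limit of $\mu c_{[1,n]}/n$. This is the idea behind the cluster index in the theory of heavy-tailed time series; compare \cite{BJMW}.

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The assertion about $G(0)$ is part of Proposition \ref{prop:window}. Define the \emph{mode} of a slab to be its leftmost site with maximal $N_y$. Let $\tau^{(a)}$ be the time the slab spends at distance greater than $a$ from its mode.

If $\tau^{(a)}>t$, then for some $|j|>a$ the site at displacement $j$ from the mode has more than $t/(4j^2)$ visits, and so does the mode. By Lemma \ref{lem:slab} and Proposition \ref{prop:two}, for $a\ge n_0$,
\begin{equation}\label{eq:out}
\hat\Pa(\tau^{(a)}>t)\le\mu\sum_{|j|>a}C\ee^{-c|j|}\big(t/(4j^2)\big)^{-\kappa}\le C\ee^{-ca}t^{-\kappa}.
\end{equation}
The mode has more than $t$ visits with probability at most $\mu\overline\Pa(N_0>t)\le C\phi(t)$. Together with \eqref{eq:out}, this gives $\hat\Pa(\tau>t)\le C\phi(t)$. Let $\underline\theta\le\overline\theta<\infty$ be the lower and upper limits of $\hat\Pa(\tau>t)/\phi(t)$.

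We use two consequences of Lemma \ref{lem:slab}. Consider, under $\overline\Pa$, the slabs whose mode lies in a fixed interval of $n'$ sites. The expected number of them with a given property is $n'/\mu$ times the $\hat\Pa$-probability of that property. The expected number of pairs of them that both have duration greater than $t$ is at most $(n'^2/\mu)\hat\Pa(\tau>t)^2$, which is $o(\phi(t))$.

Fix $\eta\in(0,1/2)$, $n\ge1$ and $a\ge n_0$. If some slab with mode in $(a,n-a]$ has $\tau-\tau^{(a)}>t$, then $N_{[1,n]}>t$. For $n>2a$, Bonferroni's inequality and \eqref{eq:out} give
\begin{equation}\label{eq:sand1}
c_{[1,n]}\ge\frac{n-2a}{\mu}\Big((1+\eta)^{-\kappa}\,\overline\theta-C\eta^{-\kappa}\ee^{-ca}\Big).
\end{equation}
Conversely, if $N_{[1,n]}>t$, then one of the following occurs:
\begin{itemize}
\item some slab with mode in $(-a,n+a]$ has duration greater than $(1-2\eta)t$;
\item two such slabs have durations greater than $\eta t/(n+2a)$;
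\item some $y\in[1,n]$ at distance greater than $a$ from the mode of its slab has $N_y>\eta t/n$.
\end{itemize}
Bounding the last event by Proposition \ref{prop:two}, we obtain
\begin{equation}\label{eq:sand2}
c_{[1,n]}\le\frac{n+2a}{\mu}(1-2\eta)^{-\kappa}\,\underline\theta+Cn^{1+\kappa}\eta^{-\kappa}\ee^{-ca}.
\end{equation}
Take $a=\lfloor\sqrt n\rfloor$ in \eqref{eq:sand1} and \eqref{eq:sand2}, divide by $n$, and let $n\to\infty$ and then $\eta\to0$. This gives $\overline\theta\le\underline\theta$. Finally, $c_{[1,1]}>0$, so \eqref{eq:sand2} with $n=1$ and $a$ large shows that $\underline\theta>0$.
\end{proof}

Theorem \ref{thm:limit} now follows by renewal theory. The details are in Appendix \ref{app:aux}.

\appendix

\section{Auxiliary Proofs}\label{app:aux}

The proof of Lemma \ref{lem:mellin} is the sector decomposition used for Feynman integrals; see \cite{KU,SSS}.

\begin{proof}[Proof of Lemma \ref{lem:mellin}]
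Write $\lambda=\ee^{-x_0}$ and $\zeta_i=\ee^{-x_i}$, so that each monomial is the exponential of a linear form in $x$. Cut the half-space $x_0\ge0$ along the coordinate hyperplanes and along the hyperplanes where two of these forms agree. Subdivide the pieces into simplicial cones.

On one such cone, write $x=\sum_{i=0}^ns_iv_i$ with $s_i\ge0$. Scale the generators $v_i$ so that their zeroth coordinates $l_i$ are $0$ or $1$. In each $Q_j$, a single monomial dominates the others on the whole cone. The integrand is therefore $\exp(-\sum b_is_i)\,\psi(s)$, where the $b_i$ are real and $\psi$ extends to a positive continuous function on $[0,\infty]^{n+1}$.

Up to a constant factor, the contribution of the cone to $\mathcal I(\ee^{-T})$ is the integral of this function over $\{s\ge0:\sum l_is_i=T\}$. Finiteness forces $b_i>0$ whenever $l_i=0$. Let $a=\min\{b_i:l_i=1\}$, let $A$ be the set of indices with $l_i=1$ and $b_i=a$, and put $r=|A|-1$. With $T'=(T-\sum_{i\notin A}l_is_i)_+$, the contribution is a constant times
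\[
\ee^{-aT}T^r\int\mathbf 1\{T'>0\}\Big(\frac{T'}T\Big)^r\Big(\int\psi(s_{A^c},T'\varsigma)\,d\varsigma\Big)\prod_{i\notin A}\ee^{-(b_i-al_i)s_i}\,ds_i ,
\]
where $\varsigma$ ranges over the unit simplex indexed by $A$. All the rates $b_i-al_i$ with $i\notin A$ are positive. By dominated convergence, the integral has a positive finite limit as $T\to\infty$. It remains to add the finitely many positive contributions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $J_n=\max\{j:\tau_j\le n\}$. Then $X_{\tau_{J_n}}\le X_n<X_{\tau_{J_n+1}}$ and $J_n\le n$. By Lemma \ref{lem:slab}, the slab lengths have finite variance. So $X_n/J_n\to\mu$ almost surely, and $(X_n-\mu J_n)/\sqrt n$ is tight by Kolmogorov's inequality. In cases (a)--(d) it therefore suffices to treat $\mu J_n$.

We use $\{J_n\ge j\}=\{\tau_j\le n\}$, Theorem \ref{thm:tail}, and the classical limit theorem for i.i.d.\ sums with regularly varying tails \cite[Section XVII.5]{Fe}. Let $a_j=(j\log^mj)^{1/\kappa}$ if $\kappa<2$, and $a_j=(j\log^{m+1}j)^{1/2}$ if $\kappa=2$.

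(a) Here $\tau_j/a_j\Rightarrow c\mathcal S_\kappa$. For $j=\lceil xn^\kappa/\log^mn\rceil$ we have $a_j\sim(x\kappa^m)^{1/\kappa}n$, and the result follows.

(b) Let $\theta(t)=\hat\Ea[\tau\wedge t]\sim C_\tau(\log t)^{m+1}/(m+1)$. Then $(\tau_j-j\theta(a_j))/a_j\Rightarrow c\mathcal S_1+c_0$ for some real $c_0$. Let the real number $j_n$ solve $j_n\theta(a_{j_n})=n$, and put $w_n=a_{j_n}/\theta(a_{j_n})$. Then $j_n$ and $w_n$ are asymptotic to positive multiples of $n/\log^{m+1}n$ and $n/\log^{m+2}n$.

For $j=\lceil j_n+xw_n\rceil$ we have $j\sim j_n$. Hence $\theta(a_j)-\theta(a_{j_n})=o(\log^mn)$, and $(j\theta(a_j)-n)/a_j\to x$. This shows that $(J_n-j_n)/w_n\Rightarrow-c\mathcal S_1-c_0$. Take $\delta_n=\mu(j_n-c_0w_n)$.

(c), (d) Let $\bar\tau=\hat\Ea\tau$, so that $v=\mu/\bar\tau$. Then $(\tau_j-j\bar\tau)/a_j$ converges to $c\mathcal S_\kappa$ or to $c\mathcal Z$, respectively. Take $j=\lceil n/\bar\tau+xa_n\rceil$.

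(e) The slabs have durations and lengths of finite variance. The central limit theorem for renewal-reward processes gives a normal limit with variance $\hat\Ea[(X_\tau-v\tau)^2]/\bar\tau$. This is positive, because $X_\tau$ has an exponential moment and $\tau$ does not.
\end{proof}

\section{Calculating $m$}\label{app:m}

The following example adds one long jump to an example from \cite[Appendix B]{Sl}.

\begin{exmp}
Let $R\ge4$, $\alpha_{-2}=\alpha_2=\alpha_R=a$ and $\alpha_1=3a$, with all other weights zero. Then $\kappa_1=(R+3)a$. The sets $\{0,2\}$ and $\{0,1,2\}$ are traps, and both have $\beta_S=10a$.

A trap $S$ with leftmost point $0$ must contain $2$, so $S\cap[0,2]$ is one of these two sets. Add the remaining points of $S$ in increasing order. Each new point $x$ contributes the weight $\alpha_1+\alpha_2+\alpha_R$ of its rightward edges, and removes the weight of the edges into $x$ from the current set. So $\beta$ never decreases, and it increases unless $x-1$, $x-2$ and $x-R$ are all present. They cannot all be present for the first point added. Thus $\kappa_0=10a$, the optimal traps are the translates of $\{0,2\}$ and $\{0,1,2\}$, and $\ell=2$ when $R\ge7$.

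By Theorem \ref{thm:limit}(b), in each row below $X_n$ divided by the stated scale converges in probability to a positive constant.
\[
\begin{array}{cc|ccc|c}
R&a&\kappa_0&\kappa_1&m&\text{scale of }X_n\\\hline
6&1/9&10/9&1&0&n/\log n\\
8&1/10&1&11/10&1&n/(\log n)^2\\
7&1/10&1&1&2&n/(\log n)^3
\end{array}
\]
\end{exmp}

\end{document}
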